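# Short proofs of naturality and additivity for the complexity of 3-orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petronio extended Matveev's complexity to 3-orbifolds. He proved naturality and finiteness for irreducible orbifolds, additivity (with a correction term) under ordinary and cyclic connected sums, and estimates for general sums. We give short self-contained proofs of all these results. Additivity is proved without any prime decomposition or root theorem. Naturality follows from one surgery and an Euler characteristic count. For a general sum of $n$ irreducible orbifolds we improve the constants $4^{n-1}$ and $6^{n-1}$ to $3n-2$ and $4$.

## 1. Introduction

### Definitions

We work in the PL category, with the definitions of [P1].

An *orbifold* $X=(M,G)$ is a closed orientable 3-manifold $M$ with a trivalent graph $G\subset M$, possibly empty or with circle components. Each *strand* (edge or circle) of $G$ has an integer order $\ge2$, and the orders at a vertex satisfy $1/p+1/q+1/r>1$. Orbifolds are connected unless they are produced by surgery.

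A *discal ball* is the cone over a 2-sphere with 0, 2 or 3 marked points, where $G$ is the cone over the marked points and carries orders as above. It is called *ordinary*, *cyclic* or *vertex* accordingly. Its double is a *trivial* orbifold.

A sphere transverse to $G$ is *admissible* if it is isomorphic to the boundary of a discal ball. It is *bad* if it meets $G$ exactly once, or exactly twice with different orders. The orbifold is *irreducible* if it has no bad sphere and every admissible sphere bounds a discal ball. An ordinary, cyclic or vertex *connected sum* removes a discal ball of that type from each of two orbifolds and glues the boundaries.

A compact polyhedron $P$ is *simple* if every link embeds in the complete graph $K_4$. Its *vertices* are the points with link $K_4$, and $v(P)$ is their number. It is *almost special* if every link is a circle, a theta graph or $K_4$. In that case $S(P)$ is the set of non-surface points, and the components of $P\setminus S(P)$ are the *regions*. It is *special* if moreover the regions are open discs and $S(P)$ has no circle component.

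A simple polyhedron $P\subset M$ is a *spine* of $X$ if

- it meets $G$ transversely, at surface points of $P$ that are not vertices of $G$; and
- the closure of the complement of a regular neighbourhood $N$ of $P$ consists of discal balls.

We call these balls *rooms*. The *complexity* $c(X)$ is the minimum, over all spines, of
$$v(P)+\sum_{x\in P\cap G}(\operatorname{ord}x-1).$$
A spine is *minimal* if it attains this minimum and every spine contained in it is homeomorphic to it.

A *triangulation* of $X$ is a triangulation of $M$, with self-adjacencies and multiple adjacencies allowed, that has $G$ in its 1-skeleton. The *exceptional* orbifolds are the trivial ones, together with $\mathbb{RP}^3$ and $L(3,1)$ with $G$ either empty or the axis of the standard lens.

### Results

**Theorem A (naturality and finiteness).** *An irreducible non-exceptional orbifold has minimal spines, and each of them is special and dual to a triangulation of the orbifold. For every $m$, only finitely many irreducible orbifolds, exceptional or not, have complexity at most $m$.*

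**Theorem B (additivity).** *Let $X$ have no bad sphere and be obtained from irreducible orbifolds $X_1,\dots,X_n$ by ordinary and cyclic connected sums. Let $\nu(p)$ be the number of cyclic sums of order $p$ in which at least one of the two strands is a circle. Then*
$$c(X)=\sum_{i=1}^n c(X_i)-\sum_{p\ge2}\nu(p)(p-1).$$

**Theorem C (general sums).** *If $X$ has no bad sphere and is any connected sum of irreducible orbifolds $X_1,\dots,X_n$, then*
$$\frac1{3n-2}\sum_{i=1}^n c(X_i)\le c(X)\le4\sum_{i=1}^n c(X_i).$$

### Previous work

For manifolds, Theorems A and B are due to Matveev [M1]. For orbifolds they are due to Petronio [P1]. Theorem A is Theorem 0.1 and Corollary 0.2 of [P1], in the precise form of Theorem 2.6 and Proposition 2.8 there. Theorem B is Theorem 0.4. Theorem C with the constants $4^{n-1}$ and $6^{n-1}$ is Theorem 0.5. The last two are stated there for efficient sums in which every admissible sphere separates. We need neither hypothesis.

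The proof of additivity in [P1] develops normal 2-orbifolds in handle decompositions, importing Matveev's normalization moves and cutting construction. It then proves six inequalities for different kinds of sum. Because it splits along one essential sphere at a time, it must show that the process stops and yields the given summands. This requires the splitting theorem of a separate paper [P2].

The unweighted form of the complexity is studied in [HHMP, PP, PPS]. Pervova and Petronio [PP] give a shorter case analysis for it, extended to graphs in [PPS]. Their proof relies on the existence and uniqueness of roots [HM], and they quote naturality from [P1].

### What is new

1. **Additivity needs no decomposition theory.** We normalize the whole given system of spheres at once. The property we preserve is that surgery still produces $X_1,\dots,X_n$. No sphere has to stay essential, no termination or uniqueness theorem is needed, and the three types of sphere are treated together.
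2. **Naturality is a count.** We cut a spine simultaneously along all boundary curves of a neighbourhood of $S(P)$. One Euler characteristic identity shows that the regions were already discs. The same surgery gives the duality statement.
3. **The constants in Theorem C** are no longer exponential. This improvement appears to be new.

Several ingredients are borrowed, and we reprove them in the form we need. The normalization moves go back to Kneser, and cutting a spine along a normal surface is Matveev's idea [M1]. Compressing a sphere system while retaining its summands is the device used for uniqueness of prime decompositions in [H, §1.1]. Lemma 1 refines [P1, Lemma 2.1], and the walls in Section 5 are a variant of those in [P1, Proposition 6.1].

Besides elementary PL and surface topology, we quote only two classical facts. One is Alexander's theorem: a PL sphere in $\mathbb R^3$ bounds a ball. The other is that a special polyhedron in $M$ whose complement consists of open balls is dual to a triangulation of $M$, with one tetrahedron for each vertex [M2, §1.1].

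## 2. Preliminaries

A *system* is a finite union $F$ of disjoint admissible spheres. We write $X_F$ for the result of cutting $X$ along $F$ and capping with discal balls. We use three elementary facts.

**(S)** If $\Sigma$ bounds a discal ball in $Y$, then $Y_\Sigma$ is the disjoint union of a copy of $Y$ and a trivial orbifold.

**(D1)** If $B$ is discal, disjoint circles in $\partial B\setminus G$ bound disjoint discs in $B$, each meeting $G$ at most once, that cut $B$ into discal balls. Indeed, each circle bounds a disc in $\partial B$ with at most one marked point. Push an innermost such disc into $B$, cut along it, and repeat.

**(D2)** A discal ball stays discal if we attach an ordinary ball along a disc missing $G$, or a cyclic ball along a disc meeting $G$ once. Indeed, the attached ball is the product of that disc with an interval.

### Removing the weights

Spines exist: take the dual 2-skeleton of a triangulation of $X$. Suppose $G$ has $V$ vertices and $C$ circles, and put
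$$v(X)=\min_{P\text{ spine}} v(P),\qquad w(X)=\sum_{\text{strands }s}(\operatorname{ord}s-1),\qquad b(X)=\max(1,V+C).$$
Since $\chi(P)=\chi(\partial N)/2$, a spine $P$ has exactly $\chi(P)$ rooms. Call $P$ *tight* if $\chi(P)=b(X)$.

**Lemma 1.** *Every spine $P$ satisfies $\chi(P)\ge b(X)$ and contains a tight spine. A tight spine meets each strand exactly once. Moreover $c(X)=v(X)+w(X)$, and a spine attaining $c(X)$ has $v(X)$ vertices.*

*Proof.* A strand $s$ meets $P$ in $k_s\ge1$ points, because no room contains a whole strand. It passes through $k_s$ cyclic rooms if it is a circle, and through $k_s-1$ if it is an edge. If there are $o$ ordinary rooms, then
$$\chi(P)=V+C+o+\sum_s(k_s-1).\tag{1}$$
Hence $\chi(P)\ge b(X)$, and equality forces every $k_s=1$.

If $k_s\ge2$, some point of $s\cap P$ has a cyclic room on one side and a different room on the other. If an ordinary room is not the only room, some surface point has it on one side and a different room on the other. In either case, delete a small open disc of $P$ around that point. By (D2), the result is a spine with one room fewer. When neither deletion is possible, the spine is tight by (1).

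Passing to a subpolyhedron creates no vertices, so the last assertions follow. ∎

### Dual cells

Triangulate $M$ so that a given spine $P$ is a subcomplex and the points of $P\cap G$ are interior to distinct triangles. We call the 0-simplices of $P$ *nodes*. Subdivide the simplices outside $P$ so that $P$ is a full subcomplex. We may then take $N$ to be the union of the cells dual to the simplices of $P$:

- a ball $u^*$ for each node $u$;
- a disc $e^*=u_1^*\cap u_2^*$ for each edge $e=u_1u_2$;
- an arc $t^*=u_1^*\cap u_2^*\cap u_3^*$ for each triangle $t=u_1u_2u_3$.

The arcs are disjoint, and we may arrange that $G\cap N$ is a union of some of them. The circle $\partial e^*$ contains the arcs $t^*$ with $t\supset e$, and otherwise lies in $\partial N$. Since $P$ is simple, it contains **at most three** of these arcs.

## 3. Additivity

**Proposition 2.** *Let $X$ have no bad sphere, and let $X_1,\dots,X_n$ be distinct irreducible components of $X_F$ for some system $F$. Then $\sum v(X_i)\le v(X)$.*

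*Proof.* A trivial orbifold has spine $S^2$, so we may assume that no $X_i$ is trivial. Call a system $F$ *complete* if $X_F$ has $n$ distinct components isomorphic to $X_1,\dots,X_n$.

**Step 1: three moves.** A system stays complete if we

- (a) add a disjoint admissible sphere;
- (b) remove a sphere $\Sigma$ that bounds a discal ball in $X_{F\setminus\Sigma}$;
- (c) compress it along a disc $D$ with $D\cap F=\partial D$ and $D\cap G=\emptyset$.

For (a) and (b) this follows from (S), because the $X_i$ are irreducible and non-trivial.

In (c), a sphere $\Sigma$ is replaced by two spheres $\Sigma',\Sigma''$, which we push off $\Sigma$. Together they have at most three marked points, and neither has exactly one. So one of them, say $\Sigma''$, has none, and both are admissible. Add them by (a). The space between $\Sigma$, $\Sigma'$ and $\Sigma''$ becomes $\Sigma\times I$ when $\Sigma''$ is capped, and a discal ball when $\Sigma'$ is capped too. So we can remove $\Sigma$ by (b).

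**Step 2: normalization.** Fix a spine $P$ with $v(P)=v(X)$, and its dual cells. Any system can be pushed radially out of the rooms by an isotopy preserving $G$. Among complete systems in $\operatorname{int}N$ transverse to the dual cells, choose $F$ with the fewest points on the arcs $t^*$.

In each ball $u^*$, take a sphere parallel and close to the boundary. Compress $F$ along innermost discs of this sphere until $F$ misses it. Now $F\cap u^*$ consists of discs and closed spheres. A circle of $F\cap e^*$ therefore lies on a component of $F$ inside the open ball $\operatorname{int}(u_1^*\cup u_2^*)$, which misses $G$. By Alexander's theorem and (b), we can remove all components lying in open balls that miss $G$, innermost first. These operations add no points on the arcs $t^*$. Afterwards each $F\cap u^*$ consists of discs, and each $F\cap e^*$ of arcs.

*Claim: each disc $E$ of $F\cap u^*$ meets each arc $t^*$ at most once.*

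Otherwise, among all discs of $F\cap u^*$, choose $E$ and a subarc $\beta\subset t^*$ with both ends on $E$ so that $\beta$ is as short as possible. Any other disc separates $u^*$ and misses $E$, so it meets $\beta$ an even number of times. Hence the interior of $\beta$ misses $F$.

Join the ends of $\beta$ by an arc $\alpha$ in $E$. The circle $\alpha\cup\beta$ lies on one of the balls into which $F$ cuts $u^*$, and bounds a proper disc in that ball. Let $U$ be a thin neighbourhood of this disc in $M$ cut along $F$. Then $U$ is a ball meeting the dual arcs only in the unknotted arc $\beta$, so it is discal. Its frontier is a disc missing all dual arcs. Compress $F$ along this frontier, and use (b) to remove the resulting sphere parallel to $\partial U$. This removes two points from the dual arcs, a contradiction.

**Step 3: cutting.** The system $F$ cuts the dual balls, discs and arcs into smaller balls, discs and arcs, called *pieces*. Let $N'$ be $N$ cut along $F$. After thickening, the ball, disc and arc pieces are the 0-, 1- and 2-handles of $N'$. So $N'$ is a regular neighbourhood of the dual complex $P'$, which has a node, an edge or a triangle for each ball, disc or arc piece. The graph $G$ meets $N'$ in arc pieces, and the rest of $X_F$ consists of rooms and caps. Hence $P'$ is a spine of $X_F$ provided that it is simple.

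A disc $E$ of $F\cap u^*$ meets each $e^*$ in at most one arc, because by the Claim $E\cap e^*$ has at most three endpoints. Thus, for a disc or arc in $\partial u^*$ dual to a simplex of $P$, any two of its pieces lie on opposite sides of some $E$. A ball piece $W\subset u^*$ therefore contains at most one piece of each $e^*$ and of each $t^*$. This says that the link of the node $W$ in $P'$ is a subgraph of the link of $u$ in $P$. So $P'$ is simple.

If $W$ is a vertex of $P'$, the two links must be equal. Then $u$ is a vertex of $P$, and $W$ meets every arc $t^*$ in $u^*$. Suppose that two pieces of $u^*$ are vertices. A disc $E$ separating them then meets each such arc exactly once. Take an edge $e$ at $u$ that lies in three triangles. The compact 1-manifold $E\cap e^*$ has exactly three endpoints, which is impossible.

Therefore $\sum v(X_i)\le v(P')\le v(P)=v(X)$. ∎

**Proposition 3.** *For an ordinary or cyclic sum of any two orbifolds, $v(Y\#Z)\le v(Y)+v(Z)$.*

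*Proof.* Take spines with $v(Y)$ and $v(Z)$ vertices. We may assume that both have surface points: if a spine is a graph, the orbifold is $S^3$, and we use $S^2$ instead.

Perform the sum along small balls centred at surface points, chosen on the relevant strands in the cyclic case. The two punctured spines meet the summing sphere $\Sigma$ in two circles. In the cyclic case each circle separates the two marked points. So in both cases we can make the circles disjoint by an isotopy of the gluing map. The union of $\Sigma$ and the punctured spines is then a simple polyhedron with no new vertices. Its rooms are those of the two original spines, so it is a spine of $Y\#Z$. ∎

**Proof of Theorem B.** The summing spheres can be taken disjoint, so Propositions 2 and 3 give $v(X)=\sum v(X_i)$. An ordinary sum does not change the strands. A cyclic sum replaces two strands by one if at least one is a circle, and by two otherwise. Hence
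$$w(X)=\sum_i w(X_i)-\sum_p\nu(p)(p-1).$$
Add the two identities and apply Lemma 1. ∎

## 4. Naturality and finiteness

In Lemma 4 and Proposition 5, $X$ is irreducible and not exceptional.

**Lemma 4.** *Every spine of $X$ contains a tight almost special spine.*

*Proof.* Pass to a tight spine and triangulate it as in Section 2. Among its subcomplexes that are spines, choose $Q$ with the fewest simplices. Passing to a subcomplex cannot increase the number of complementary components, so $Q$ is tight. It is connected, and it is not a point because $X\ne S^3$. We use the dual cells of $Q$.

Suppose an edge $e$ lies in no triangle. By (D1), a disc in a room completes $e^*$ to a sphere meeting $G$ at most once. This sphere is not bad, so it misses $G$ and bounds an ordinary ball $\Delta$. Delete from $Q$ the interior of $e$ and everything in $\Delta$. By (D1) and (D2), what remains is a smaller spine, a contradiction.

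Suppose $e$ lies in exactly one triangle $t$. Then $t$ meets $G$, since otherwise we could collapse it. The circle $\partial e^*$ consists of $t^*\subset G$ and an arc $\alpha$ joining two marked points on a room $B$. The union of $e^*$ and the cone over $\alpha$ in $B$ is a disc meeting $G$ exactly in its boundary. Consider the sphere bounding a regular neighbourhood of this disc. If $B$ is a vertex room, the sphere is bad. If $B$ is cyclic, the sphere misses $G$ and encloses an unknotted circle. It then bounds an ordinary ball on the other side, and $X$ is trivial. Both cases are excluded.

So every link in $Q$ is a non-empty graph with all degrees at least two that embeds in $K_4$. Such a graph is a circle, a theta graph or $K_4$. ∎

**Proposition 5.** *A tight almost special spine $P$ of $X$ with $v(P)=v(X)$ is special, and each of its regions meets $G$ at most once.*

*Proof.* **The surgery.** Let $T$ be a regular neighbourhood of $S(P)$ in $P$ that misses $G$, with boundary circles $\gamma_1,\dots,\gamma_k$. Each $\gamma_i$ is two-sided in $P$ and $M$ is orientable, so the part of $N$ lying over $\gamma_i$ is an annulus. By (D1), discs in the rooms complete these annuli to disjoint spheres $\Sigma_i$ with $\Sigma_i\cap P=\gamma_i$. Each half of $\Sigma_i\setminus\gamma_i$ meets $G$ at most once. There are no bad spheres, so $\Sigma_i$ is ordinary or cyclic.

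Let $F=\bigcup\Sigma_i$. Cut $P$ along the $\gamma_i$ and add an equatorial disc in each of the $2k$ caps. By (D1) and (D2), the result is a spine of $X_F$.

Perform the surgeries one at a time. Irreducibility, (S) and Alexander's theorem show that $X_F$ consists of a copy of $X$ and $k$ orbifolds with underlying manifold $S^3$. Let $P_0$ and $P_1,\dots,P_k$ be their respective spines. Each is a component of $T$ or of $\overline{P\setminus T}$, capped with discs. Since $v(P_0)\ge v(X)=v(P)$, none of $P_1,\dots,P_k$ has a vertex.

**The count.** There are four possibilities for a $P_j$ without vertices.

- If it is a closed surface, it is doubly covered by the boundaries of its rooms. So it is $S^2$ or $\mathbb{RP}^2$.
- Otherwise it comes from a circle of $S(P)$. By orientability, the three sheets along this circle are permuted trivially or cyclically. So it is either $\Theta$, three discs with a common boundary, or the *triple hat*, a disc attached to a circle by a threefold covering.

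Spines of $S^3$ are simply connected. Thus each of $P_1,\dots,P_k$ is $S^2$, with $\chi=2$, or $\Theta$, with $\chi=3$. If $\theta$ of them are copies of $\Theta$, then $\chi(P)+2k=\chi(P_0)+2k+\theta$. By Lemma 1,
$$b(X)=\chi(P)=\chi(P_0)+\theta\ge b(X)+\theta.$$
So $P_1,\dots,P_k$ are all spheres, and $P_0$ is tight.

**The exceptions.** Suppose that $P_0$ has no vertex.

- If $P_0=S^2$, then $X$ is a union of two discal balls, hence trivial.
- If $P_0$ is $\mathbb{RP}^2$ or the triple hat, its only room is the standard lens for $\mathbb{RP}^3$ or $L(3,1)$. Each point of $P_0\cap G$ marks this room twice, so there is at most one such point. Then $G$ is empty or the axis, and $X$ is exceptional.
- If $P_0=\Theta$, it has three rooms, and none lies on both sides of a region. By tightness and (1), none is ordinary or cyclic. Then $V=3$, but a trivalent graph has an even number of vertices.

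All three cases are excluded, so $P_0$ has a vertex.

**Conclusion.** It follows that $T$ is connected and has a vertex. The surface $\overline{P\setminus T}$ has $k$ components, all planar, and $k$ boundary circles in total. So its components are discs $R_i$ with $\partial R_i=\gamma_i$, and $P$ is special.

The side of $\Sigma_i$ containing $R_i$ caps off to an orbifold with spine $S^2$, which is trivial. If the other side were discal, $X$ would be trivial. So the side containing $R_i$ is an ordinary or cyclic ball. It meets at most one strand, and that strand meets $P$ only once. Hence $R_i$ meets $G$ at most once. ∎

**Proof of Theorem A.** Let $P$ be a minimal spine of an irreducible non-exceptional $X$. By Lemma 1 it has $v(X)$ vertices. By Lemma 4 it is homeomorphic to a tight almost special spine, so it is itself tight and almost special. By Proposition 5 it is special.

Place the vertices of the dual triangulation at the apexes of the rooms. The edge dual to a region is obtained by coning from one point of the region into the rooms on its two sides. If the region meets $G$, choose its unique point on $G$. Then $G$ lies in the 1-skeleton.

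For existence, Lemma 4 provides a spine $P$ as in Proposition 5, and it attains $c(X)$ by Lemma 1. A spine properly contained in $P$ would contain an almost special spine $Q$. This $Q$ meets each region of $P$ in an open and closed subset, so it misses a whole region. It then has fewer than $v(X)$ vertices, which is impossible. So $P$ is minimal.

Finally, let $X$ be irreducible with $c(X)\le m$. All its orders are at most $m+1$, and it is either exceptional or has a triangulation with at most $m$ tetrahedra. This leaves finitely many possibilities. ∎

## 5. General sums: proof of Theorem C

**Lower bound.** Removing discal balls from the $X_i$ destroys no strand. To form $X$ we then join at most $3(n-1)$ pairs of ends of strands. Each joining, of order $p$ say, lowers the number of strands of order $p$ by at most one, and $p-1\le w(X)$. Hence
$$\sum w(X_i)\le(3n-2)\,w(X).$$
Proposition 2 and Lemma 1 now give the lower bound.

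**Upper bound.** The quantity $w$ is subadditive under all three kinds of sum, since a vertex sum only merges strands. By Proposition 3, $c$ is therefore subadditive under ordinary and cyclic sums. The summing spheres are disjoint, so we may perform the vertex sums first. It thus suffices to treat the case in which all sums are vertex sums.

A vertex sum with a trivial orbifold changes nothing, and the case $n=1$ is clear. So we may assume that no $X_i$ is exceptional. Let $P_i$ be a spine of $X_i$ as in Proposition 5, with $v_i=v(X_i)$ vertices. It has $2v_i$ edges, so by tightness it has
$$r_i=v_i+V_i+C_i$$
regions, where $V_i$ and $C_i$ count the vertices and circles of the graph of $X_i$.

Each sum merges two vertex rooms into a shell $\Sigma\times I$ containing three vertical arcs of $G$. Let $H\subset\Sigma$ consist of small circles around two of the marked points and an arc joining these circles. The *wall* $H\times I$ cuts the shell into three cyclic balls. Attaching all the walls to $\bigsqcup P_i$ in general position gives a spine of $X$.

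In a sphere with three marked points, an arc joining two given ones is unique up to isotopy. So we may choose the position of $H$ independently at the two ends of each wall. The boundary of a room is tiled by *faces*, one for each side of a region that faces the room, and each face has at most one marked point. Regard each region as a round disc. Choose the arc of $H$ to visit each face at most once and to be straight there, with generic endpoints. Take the circles of $H$ to be very small and round, with distinct radii.

The new vertices on $P_i$ are of two kinds.

- **Trivalent points of $H$, and crossings of its arc with $S(P_i)$.** In a given room, their number is one more than the number of faces visited. In total there are at most $2r_i+V_i$.
- **Crossings between the traces of walls on the two sides of a region.** Each trace is a chord, or a segment aimed at the point of $G$ together with the small circle on which it ends. Two such traces cross at most once. In total there are at most $r_i$.

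The orbifold $X_i$ has $\tfrac32V_i+C_i$ strands, so $w(X_i)\ge\tfrac32V_i+C_i$. Therefore
$$v(X)\le\sum_i(v_i+3r_i+V_i)=\sum_i(4v_i+4V_i+3C_i)\le\sum_i\bigl(4v(X_i)+3w(X_i)\bigr).$$
Adding $w(X)\le\sum w(X_i)$ gives $c(X)\le4\sum c(X_i)$. ∎
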